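\documentclass[reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{Quantizing Weierstrass by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bouchard, Chidambaram and Dauphinee showed by computer algebra that, up to order $\hbar^5$, the non-perturbative wave-function of the curve $y^2=4(x^3-1)$ is annihilated by an explicit quantum curve. We give a short proof in which no correlation function is computed and the curve is never deformed. The argument works to all orders in $\hbar$, so it also proves the conjecture that their theorem was meant to test. Their equation for the perturbative wave-function is obtained along the way.
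\end{abstract}

\maketitle

\section{Introduction}

Topological recursion \cite{EO} attaches a tower of differentials $W_{g,n}$ to a plane curve. Integrating them and exponentiating gives a formal WKB series, the wave-function, which is expected to solve a differential equation quantizing the curve. For a curve $y^2=Q(x)$, the requirement is that the wave-function be annihilated by an operator
\begin{equation}\label{eq:qc}
\hat P=\hbar^2\frac{d^2}{dx^2}-Q(x)+\sum_{k\geq2}\hbar^kA_k(x)\frac{d}{dx}+\sum_{k\geq1}\hbar^kB_k(x)
\end{equation}
in which all $A_k$ and $B_k$ are polynomials. Such an operator is called a \emph{quantum curve}.

Quantum curves were constructed for a large class of genus zero curves in \cite{BE}. In positive genus the wave-function has to be corrected by theta functions \cite{EM,BorE}. Bouchard, Chidambaram and Dauphinee \cite{BCD} tested this proposal on $y^2=4(x^3-1)$. Their main theorem \cite[Theorem 6.2]{BCD} says that the corrected wave-function $\psi_\NP$ is annihilated, up to order $\hbar^5$, by
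\[
\hbar^2\frac{d^2}{dx^2}-4(x^3-1)+\hbar^2\frac{x}{2^2\,3}+\hbar^4\frac{1}{2^63^2}\frac{d}{dx}+\hbar^4\frac{x^2}{2^83^3}.
\]
Their proof is a Mathematica computation of all the $W_{g,n}$ with $2g-2+n\leq3$ and of their periods. They conjectured that a quantum curve exists to all orders, with bounds on the degrees of its coefficients \cite[Conjecture 6.1]{BCD}.

Much more is known now. Iwaki \cite{Iwaki} proved that the non-perturbative wave-functions of a family of Weierstrass curves solve the Lax pair of Painlev\'e I, whose scalar equation has an apparent singularity. This was extended to hyperelliptic curves in \cite{EG,MO}, and further in \cite{EGMO}. These proofs vary the curve in its moduli and use the variational formulas for the $W_{g,n}$ and the free energies. The KP integrability conjectured in \cite{BorE} was established in \cite{ABDKS}. Most recently, Guo and Zhang \cite{GZ} showed that if the argument of the theta function is moved to a zero of the partition function, then the quantization of a Weierstrass curve needs only a constant correction. Their wave-function differs from $\psi_\NP$, whose theta argument is not moved.

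Our purpose is to prove the theorem of \cite{BCD}, and with it the conjecture, directly on a single curve. The difficulty is to show that the coefficients of $\hat P$ have no poles at the branch points. To do so we give the wave-function a second endpoint. The resulting function $\Psi(z_1,z_2)$ satisfies
\begin{equation}\label{eq:intro}
\Big(\hbar^2\frac{\partial^2}{\partial x_1^2}-Q(x_1)\Big)\Psi=\Big(\hbar^2\frac{\partial^2}{\partial x_2^2}-Q(x_2)\Big)\Psi .
\end{equation}
To leading order the two sides act as $\partial/\partial z_1$ and $\partial/\partial z_2$. The first raises the order of a pole in $z_1$ and the second does not, and this rules out the poles. The three coefficients above then follow from the fact that a non-constant elliptic function cannot have just one simple pole.

Two ingredients have clear antecedents. Equation \eqref{eq:intro} is the difference of two of the equations that Eynard and Garcia-Failde \cite{EG} obtained for wave-functions of arbitrary divisors; we derive it from scratch. Comparing pole orders to exclude singularities at branch points is an idea from \cite{Iwaki,MO}, where it is applied to the compatibility of an $x$-derivative with time derivatives. What we add is that the second endpoint can do the work of the time, so that no family of curves, free energy or Lax pair is needed. Apart from classical facts on elliptic functions, we quote only the basic properties of the $W_{g,n}$ listed in Section \ref{s:TR}.

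\subsection*{Outline}
Section \ref{s:setup} defines the recursion and the wave-functions. In Section \ref{s:pert} we integrate the loop equations, which gives \eqref{eq:intro} and also the perturbative equation of \cite{BCD}. In Section \ref{s:NP} we construct the quantum curve and compute its first terms. Section \ref{s:end} lists two open questions.

\section{The Weierstrass curve and its wave-functions}\label{s:setup}

\subsection{Elliptic functions}
Fix a lattice $\omega(\Z+\tau\Z)$ with $\operatorname{Im}\tau>0$. The scale $\omega$ is there so that we can later impose $g_2=0$ and $g_3=4$. Let $\mathcal A$ and $\mathcal B$ be the cycles with periods $\omega$ and $\omega\tau$, and put
\[
x=\wp(z),\qquad y=\partial_z\wp(z),\qquad y^2=Q(x)=4x^3-g_2x-g_3 .
\]
\emph{A prime always denotes $d/dx=y^{-1}\partial_z$.} Near $z=0$ we have $x\sim z^{-2}$ and $y\sim-2z^{-3}$. The zeros of $y$ are simple and lie at the three half-periods. The odd theta function is
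\[
\theta(z)=\sum_{\nu\in\Z+1/2}c_\nu e^{2\pi i\nu z/\omega},\qquad c_\nu=e^{\pi i\nu^2\tau+\pi i\nu}.
\]
It has simple zeros on the lattice and no others. The odd function $P_1=-\partial_z\log\theta$ has period $\omega$, and increases by $2\pi i/\omega$ under $z\mapsto z+\omega\tau$. Since $\theta(2z)/\theta(z)^4$ is a constant multiple of $y$,
\begin{equation}\label{eq:dup}
P_1(2z)-2P_1(z)=-y'/2 .
\end{equation}

\subsection{Topological recursion}\label{s:TR}
The initial data are $W_{0,1}=y\,dx$ and $W_{0,2}(z_1,z_2)=(\partial_zP_1)(z_1-z_2)\,dz_1dz_2$. An argument $-z$ in a differential means pullback by $z\mapsto-z$. For a list $J$ of $n$ variables set
\[
\mathcal E_{g,n}(z;J)=W_{g-1,n+2}(z,-z,J)+\sum_{\substack{h+h'=g\\ I\sqcup I'=J}}W_{h,|I|+1}(z,I)\,W_{h',|I'|+1}(-z,I'),
\]
and let $\mathcal R_{g,n}$ be the same expression without the terms containing $W_{0,1}$. For $2g-1+n>0$ the recursion is
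\begin{equation}\label{eq:TR}
W_{g,n+1}(z_0,J)=\sum_w\Res_{z=w}\Big(\int_o^zW_{0,2}(z_0,\cdot)\Big)\frac{\mathcal R_{g,n}(z;J)}{2y(z)\,dx(z)},
\end{equation}
where $w$ runs over the half-periods and $o$ is a generic base point. (The definition in \cite{BCD} includes a residue at $z=0$, where the integrand is holomorphic.)

We use the following standard properties \cite{EO}. For $2g-2+n>0$, the differential $W_{g,n}$ is symmetric. In each variable it has poles only at the half-periods, no residues, and zero $\mathcal A$-period. Finally, for all $g,n\geq0$,
\begin{equation}\label{eq:linear}
W_{g,n+1}(z,J)+W_{g,n+1}(-z,J)=\delta_{g,0}\delta_{n,1}\frac{dx(z)\,dx(z_1)}{(x(z)-x(z_1))^2}.
\end{equation}

\subsection{Wave-functions}
Let $r=1$ or $2$. Given endpoints $z_1,\dots,z_r$ and a number $\nu$, put $s=z_1+\dots+z_r$ and consider the chain
\[
\gamma_\nu=[0,z_1]+\dots+[0,z_r]+\nu\mathcal B,
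\]
drawn so as to avoid the half-periods. With $S_0=\int y\,dx$, define
\begin{gather*}
F(\gamma)=\sum_{\substack{n\geq1\\2g-2+n>0}}\frac{\hbar^{2g-2+n}}{n!}\int_\gamma\!\cdots\!\int_\gamma W_{g,n},\\
\phi_\nu=\frac{e^{2\pi i\nu s/\omega+F(\gamma_\nu)}}{\theta(s)},\qquad
\Psi_\nu=\phi_\nu\prod_{j=1}^r\frac{e^{S_0(z_j)/\hbar}}{\sqrt{y(z_j)}} .
\end{gather*}
Each $\hbar$-coefficient of $e^{F(\gamma_\nu)}$ is a polynomial in $\nu$. It is a single-valued meromorphic function of the $z_j\in\C$, with poles only where some $z_j$ is a half-period. Sums over $\nu\in\Z+\frac12$ with the weights $c_\nu$ therefore converge at each order in $\hbar$, and can be differentiated term by term.

The \emph{non-perturbative wave-function} is such a sum, with $r=1$:
\begin{equation}\label{eq:NP}
\psi_\NP=\sum_\nu c_\nu\Psi_\nu(z)=\frac{e^{S_0/\hbar}}{\sqrt y}\,f,\qquad f=\sum_\nu c_\nu\phi_\nu(z).
\end{equation}
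To compare this with \cite[Section 6.1]{BCD}, expand the integrals over $\gamma_\nu$ binomially and replace $2\pi i\nu$ by a derivative of $\theta$. This gives
\[
f(z)=\frac1{\theta(z)}\exp\Big(\sum_{\substack{n+d\geq1\\2h-2+n+d>0}}\hbar^{2h-2+n+d}\,G^{h,d}_n(z)\,(\omega\partial_v)^d\Big)\theta(v)\Big|_{v=z},
\]
where $G_n^{h,d}=\frac{1}{n!\,d!\,(2\pi i)^d}(\int_0^z)^n(\oint_{\mathcal B})^dW_{h,n+d}$. Up to terms independent of $z$, the graphical expansion in \cite{BCD} is the cumulant expansion of $\log f$, provided that the theta shift called $\zeta_\hbar$ there is zero. That is their quantization condition, which holds when $g_2=0$. So \eqref{eq:NP} is their wave-function, up to a constant factor. For $g_2\neq0$ we take \eqref{eq:NP} as the definition.

\section{Perturbative wave-functions}\label{s:pert}

\subsection{Loop equations}
The following reformulation of \eqref{eq:TR} is well known \cite{EO}.

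\begin{lem}\label{l:loop}
For generic $J$, the function $\mathcal E_{g,n}(z;J)/dx(z)^2$ is holomorphic at the half-periods.
\end{lem}

\begin{proof}
For $(g,n)=(0,0)$ it equals $-Q(x)$, and for $(g,n)=(0,1)$ it equals $(W_{0,2}(-z,z_1)-W_{0,2}(z,z_1))/dz$. In the other cases \eqref{eq:linear} gives
\[
\frac{\mathcal E_{g,n}}{dx^2}=\frac{2}{dz}\Big(\frac{\mathcal R_{g,n}}{2y\,dx}-W_{g,n+1}(z,J)\Big).
\]
For $z$ and $z_0$ near $w$, the integral in \eqref{eq:TR} is $dz_0/(z_0-z)$ plus a holomorphic term. Hence the two forms in parentheses have the same polar part at $w$.
\end{proof}

\subsection{Integration}
Fix $\nu$ and generic endpoints, and write $\gamma=\gamma_\nu$ and $x_j=x(z_j)$. Integrating all dotted arguments over $\gamma$, define
\begin{align*}
u(z)&=-\sum_{g,n\geq0}\frac{\hbar^{2g-1+n}}{n!}\int_\gamma\!\cdots\!\int_\gamma\frac{W_{g,n+1}(-z,\cdot)}{dx(z)},\\
V(z)&=\sum_{g,n\geq0}\frac{\hbar^{2g+n}}{n!}\int_\gamma\!\cdots\!\int_\gamma\frac{W_{g,n+2}(z,-z,\cdot)}{dx(z)^2}.
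\end{align*}
The coefficients of both series are elliptic in $z$. Those of $V$ are even, have poles only at the half-periods, and are $O(z^4)$ at $0$. The series $u$ begins
\begin{equation}\label{eq:u}
u(z)=\frac y\hbar+\frac1y\Big(\frac{2\pi i\nu}\omega+\sum_{j=1}^r\big(P_1(z+z_j)-P_1(z)\big)\Big)+O(\hbar).
\end{equation}
Its remaining coefficients have poles only at the half-periods and are $O(z^3)$ at $0$. In particular $u$ is holomorphic at each $z_j$, and we put $u_j=u(z_j)$. Then
\begin{equation}\label{eq:uj}
u_j=\partial_{x_j}\log\Psi_\nu,\qquad \partial_{x_j}u_j=u'(z_j)-V(z_j).
\end{equation}
The first identity follows from \eqref{eq:dup} for the terms displayed in \eqref{eq:u}, and from \eqref{eq:linear} for the others. In the second, $u'(z_j)$ comes from moving the argument of $u$, and $-V(z_j)$ from moving the endpoint of $\gamma$.

\begin{lem}\label{l:int}
There is a series $C$, independent of $z$, such that
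\begin{equation}\label{eq:riccati}
u(z)^2-V(z)+\sum_{j=1}^r\frac{u(z)-u_j}{x-x_j}=\frac{Q(x)}{\hbar^2}+C .
\end{equation}
\end{lem}

\begin{proof}
Integrating \eqref{eq:linear} gives $u(z)+u(-z)=-\sum_j(x-x_j)^{-1}$. So the left side of \eqref{eq:riccati} equals
\begin{equation}\label{eq:even}
-\big[u(z)u(-z)+V(z)\big]-\sum_j\frac{u_j}{x-x_j},
\end{equation}
which is even in $z$. The bracket is $\sum_{g,n}\frac{\hbar^{2g-2+n}}{n!}\int_\gamma\cdots\int_\gamma\mathcal E_{g,n}/dx^2$, so by Lemma \ref{l:loop} there is no pole at a half-period. The form \eqref{eq:riccati} shows that there is no pole at $z_j$, and by evenness there is none at $-z_j$. At $z=0$ we have $u=y/\hbar+O(z^2)$, so the left side differs from $Q/\hbar^2$ by $O(z^{-1})$. An elliptic function with at most one simple pole is constant.
\end{proof}

\subsection{Differential equations}
Let $H=\hbar^2\,d^2/dx^2-Q(x)$. A subscript on an operator indicates the variable on which it acts.

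\begin{prop}\label{p:two}
For $r=2$ and every $\nu$, we have $H_1\Psi_\nu=H_2\Psi_\nu$.
\end{prop}

\begin{proof}
Let $z\to z_j$ in \eqref{eq:riccati}. By \eqref{eq:uj}, for both $j=1$ and $j=2$,
\[
\frac{H_j\Psi_\nu}{\hbar^2\Psi_\nu}=u_j^2+\partial_{x_j}u_j-\frac{Q(x_j)}{\hbar^2}=C-\frac{u_1-u_2}{x_1-x_2}.\qedhere
\]
\end{proof}

The case $r=1$ is not needed later, but it gives \cite[Theorem 3.9]{BCD} at once. By \eqref{eq:linear} and \eqref{eq:uj}, $\Psi_0(z)$ has the same logarithmic derivative as the perturbative wave-function of \cite{BCD}.

\begin{thm}
For $r=1$, the function $\Psi_0(z)$ is annihilated by
\[
H-2\hbar P_1(z)+2\sum_{2g-2+n\geq0}\frac{\hbar^{2g+n}}{n!}\int_0^z\!\cdots\!\int_0^z\frac{W_{g,n+1}(-t,\cdot)}{dt}\bigg|_{t=0}.
\]
\end{thm}

\begin{proof}
Letting $z\to z_1$ in \eqref{eq:riccati} gives $H\Psi_0=\hbar^2C\Psi_0$. To find $C$, write $u=y/\hbar+v/y$ and let $z\to0$ in \eqref{eq:even}. Since $v=O(z^{-1})$, this gives $\hbar C=\lim_{z\to0}(v(z)+v(-z))$. The term $P_1(z+z_1)-P_1(z)$ of $v$ contributes $2P_1(z_1)$. The other terms are holomorphic at $0$ and contribute twice their value there.
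\end{proof}

\section{Non-perturbative wave-function and quantum curve}\label{s:NP}

\subsection{Ellipticity}

\begin{lem}\label{l:f}
We have $f=1+\sum_{n\geq1}\hbar^nf_n$, where $f_n$ is elliptic and $f_n(-z)=(-1)^nf_n(z)$. Away from the half-periods, $f_n$ has at most a simple pole at $0$ and no other pole.
\end{lem}

\begin{proof}
We have $\theta f=\sum_\nu c_\nu e^{2\pi i\nu z/\omega}e^{F(\gamma_\nu)}$, which gives the leading term and the poles. The shift $z\mapsto z+\omega$ leaves $F$ unchanged, because the $\mathcal A$-periods vanish. The shift $z\mapsto z+\omega\tau$ turns $\gamma_\nu$ into $\gamma_{\nu+1}$. It also turns $c_\nu e^{2\pi i\nu z/\omega}$ into $c_{\nu+1}e^{2\pi i(\nu+1)z/\omega}$ times a factor independent of $\nu$. Thus $\theta f$ has the same multipliers as $\theta$. Finally, $(z,\nu)\mapsto(-z,-\nu)$ reflects $\gamma_\nu$, which by \eqref{eq:linear} has the same effect on $F$ as $\hbar\mapsto-\hbar$. The parity follows, since $c_{-\nu}=-c_\nu$ and $\theta$ is odd.
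\end{proof}

\subsection{Absence of poles}
Conjugation by $e^{S_0/\hbar}/\sqrt y$ turns $\hbar\,d/dx$ and $H/\hbar$ into
\[
\nabla=y+\hbar D,\qquad L=\frac{\nabla^2-Q}{\hbar}=2\partial_z+\hbar D^2,\qquad\text{where } D=\frac1y\partial_z-\frac{y'}{2y}.
\]
The coefficients of $D$ are holomorphic at $z=0$ and vanish there.

Every elliptic function is uniquely $a(x)+y\,b(x)$ with $a$ and $b$ rational. Since $f=1+O(\hbar)$ and $\nabla f=y+O(\hbar)$, we can solve order by order for unique series $\alpha$ and $\beta$, with coefficients rational in $x$, such that
\begin{equation}\label{eq:ab}
Lf=\alpha f+\beta\nabla f .
\end{equation}
Equivalently, $H\psi_\NP=\hbar\alpha\,\psi_\NP+\hbar^2\beta\,\psi_\NP'$. The following proposition is the heart of the proof.

\begin{prop}\label{p:key}
The coefficients of $\alpha$ and $\beta$ are polynomials in $x$.
\end{prop}

\begin{proof}
Solving \eqref{eq:ab} order by order creates no pole at a finite point where $y\neq0$. So fix a half-period $w$, and consider the two-point sum
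\[
K(z_1,z_2)=\sum_\nu c_\nu\phi_\nu(z_1,z_2)=1+O(\hbar).
\]
It satisfies $K(z,0)=f(z)$, and $L_1K=L_2K$ by Proposition \ref{p:two}. Near $(w,0)$ its coefficients have poles only along $z_1=w$. Splitting into even and odd parts about $w$, order by order, we can write uniquely
\[
K=a\,f(z_1)+b\,\nabla f(z_1),\qquad a=1+\sum_{n\geq1}\hbar^na_n,\quad b=\sum_{n\geq1}\hbar^nb_n,
\]
where $a_n$ and $b_n$ are functions of $(x_1,z_2)$ near $(x(w),0)$, with poles only along $x_1=x(w)$. Setting $z_2=0$ in $L_1K=L_2K$ gives $Lf=2\partial_{z_2}K|_{z_2=0}$. Hence
\begin{equation}\label{eq:abK}
\alpha=2\partial_{z_2}a|_{z_2=0},\qquad\beta=2\partial_{z_2}b|_{z_2=0}.
\end{equation}
In particular $\alpha$ and $\beta$ are $O(\hbar)$. It now suffices to prove that all $a_n$ and $b_n$ are holomorphic.

Suppose that this holds below order $n$. By \eqref{eq:abK}, the coefficients $\alpha_j$ and $\beta_j$ of $\hbar^j$ are then holomorphic for $j<n$. With primes referring to $x_1$, the Leibniz rule and the identity $\nabla^2=Q+\hbar L$ give
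\begin{align*}
L_1K={}&(a+b\nabla)Lf+(2Qb'+Q'b)f+2a'\nabla f+\hbar\big(a''f+b''\nabla f+2b'Lf\big),\\
L_2K={}&(L_2a)f+(L_2b)\nabla f .
\end{align*}
Substitute \eqref{eq:ab}, together with its consequence
\[
\nabla Lf=(Q\beta+\hbar\alpha'+\hbar\alpha\beta)f+(\alpha+\hbar\beta'+\hbar\beta^2)\nabla f,
\]
and compare the coefficients of $f$ and of $\nabla f$ at order $\hbar^n$. A term that has an explicit factor $\hbar$, or two factors from among $a-1,b,\alpha,\beta$, involves only lower orders and is holomorphic. So, modulo holomorphic functions of $(x_1,z_2)$,
\[
2\partial_{z_2}a_n\equiv\alpha_n+2Qb_n'+Q'b_n,\qquad 2\partial_{z_2}b_n\equiv\beta_n+2a_n' .
\]
Put $m=a_n+y(z_1)b_n$, and add $y(z_1)$ times the second congruence to the first. By \eqref{eq:abK}, the result is
\[
\partial_{z_1}m\equiv\partial_{z_2}m-\partial_{z_2}m|_{z_2=0}
\]
modulo holomorphic functions of $(z_1,z_2)$. If $m$ had a pole of order $p\geq1$ along $z_1=w$, then the left side would have a pole of order $p+1$, and the right side one of order at most $p$. So $m$ is holomorphic. Since $y$ has a simple zero at $w$, both $a_n$ and $b_n$ are holomorphic.
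\end{proof}

\subsection{Quantum curve}
Write $\psi_\NP=\exp\sum_{k\geq0}\hbar^{k-1}S_k$, so that
\[
S_0'=y,\qquad S_1'=-\frac{y'}{2y},\qquad \sum_{k\geq2}\hbar^{k-1}S_k=\log f .
\]
By Lemma \ref{l:f}, each $S_k$ with $k\geq2$ is elliptic, of parity $(-1)^{k-1}$. Let $c$ be the residue of $f_1$ at $0$. As no $f_n$ has more than a simple pole there, the most singular term of $S_k$ comes from $f_1^{k-1}$:
\begin{equation}\label{eq:Sk}
S_k=\frac{(-1)^k}{k-1}\Big(\frac cz\Big)^{k-1}+O(z^{2-k}),\qquad k\geq2.
\end{equation}
For $g_2=0$ and $g_3=4$, the next theorem contains \cite[Conjecture 6.1]{BCD}.

\begin{thm}\label{t:all}
There is a unique quantum curve \eqref{eq:qc} that annihilates $\psi_\NP$. It contains only even powers of $\hbar$. Moreover $A_2=0$, and
\begin{equation}\label{eq:lead}
A_{2i}=c^{2i-2}x^{i-2}+\cdots\quad(i\geq2),\qquad B_{2j}=2c^{2j-1}x^j+\cdots\quad(j\geq1),
\end{equation}
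where the dots stand for terms of lower degree.
\end{thm}

\begin{proof}
The equation $\hat P\psi_\NP=0$ is \eqref{eq:ab} with $\sum\hbar^kA_k=-\hbar^2\beta$ and $\sum\hbar^kB_k=-\hbar\alpha$. So Proposition \ref{p:key} gives existence and uniqueness, and $A_2=B_1=0$ because $\alpha$ and $\beta$ are $O(\hbar)$. At order $\hbar^k$, for $k\geq2$, the equation reads
\begin{equation}\label{eq:wkb}
yA_{k+1}+B_k=-2\partial_zS_k-R_k,\qquad R_k=S_{k-1}''+\sum_{l=1}^{k-1}(S_l'+A_{l+1})S_{k-l}' .
\end{equation}
By induction the right side has parity $(-1)^k$. Hence $B_k=0$ for odd $k$, and $A_{k+1}=0$ for even $k$.

At $z=0$ we have $S_l'=O(z^{3-l})$ for all $l\geq1$. If $A_{l+1}=O(z^{3-l})$ for $l<k$, then $R_k=O(z^{6-k})$, and \eqref{eq:Sk} gives
\[
yA_{k+1}+B_k=2(-1)^kc^{k-1}z^{-k}+O(z^{1-k}).
\]
This shows that $A_{k+1}=O(z^{3-k})$, which continues the induction, and it proves \eqref{eq:lead}.
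\end{proof}

We can now prove the main theorem of \cite{BCD}.

\begin{thm}\label{t:main}
For the curve $y^2=4(x^3-1)$, the quantum curve that annihilates $\psi_\NP$ is
\[
\hat P=\hbar^2\frac{d^2}{dx^2}-4(x^3-1)+\hbar^2\frac{x}{2^2\,3}+\hbar^4\frac1{2^63^2}\frac d{dx}+\hbar^4\frac{x^2}{2^83^3}+O(\hbar^6).
\]
\end{thm}

\begin{proof}
We use twice the following fact: if a polynomial in $x$ of degree at most one is the $z$-derivative of an elliptic function, then it is zero. Indeed, that elliptic function has at most one simple pole, so it is constant.

Here $\partial_zy=6x^2$, $x^3=1+y^2/4$ and $S_1'=-3x^2/y^2$. Therefore
\[
R_2=S_1''+(S_1')^2=\frac{21x}{4y^2}+\frac{45x}{y^4}=-\frac x{12}-2\partial_z\sigma,\qquad \sigma=\frac{5x^2}{4y^3}-\frac{x^2}{12y}.
\]
By \eqref{eq:wkb}, $B_2-x/12=-2\partial_z(S_2-\sigma)$. The left side has degree at most one, so $B_2=x/12$ and $S_2'=\sigma'$. Now \eqref{eq:lead} gives $c=1/24$, and then
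\[
A_4=\frac1{24^2}=\frac1{2^63^2},\qquad B_4=\frac{x^2}{2^83^3}+\ell(x),\quad\deg\ell\leq1 .
\]

It remains to show that $\ell=0$. The ring $\C[x,y^{\pm1}]=\bigoplus_{j=0}^2x^j\,\C[y^{\pm1}]$ is graded by $j\in\Z/3$, and $d/dx$ lowers the grade by one. The grades of $S_1'$ and $S_2'$ are $2$ and $1$. Equation \eqref{eq:wkb} for $k=3$, namely
\[
2yS_3'=-yA_4-S_2''-2S_1'S_2',
\]
shows that $S_3'$ has grade $0$. Hence $R_4=S_3''+2S_1'S_3'+(S_2')^2+A_4S_1'$ has grade $2$. It is also even, so it is a linear combination of the functions
\[
x^2y^{2n}=\partial_z\,\frac{y^{2n+1}}{6(2n+1)},\qquad n\in\Z .
\]
Thus $R_4$, $x^2$ and $\partial_zS_4$ are all $z$-derivatives of elliptic functions. By \eqref{eq:wkb} for $k=4$, so is $\ell$, and therefore $\ell=0$.
\end{proof}

Since $c=1/24\neq0$, the degree bounds conjectured in \cite{BCD} are attained, and the series of corrections does not terminate. As a check, \eqref{eq:wkb} now returns the expressions for $S_2'$, $S_3'$ and $S_4'$ that were found by computer in \cite{BCD}.

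\begin{rem}
The same argument gives the Weierstrass equation of Guo and Zhang \cite{GZ}. Replace $c_\nu$ by $c_\nu e^{2\pi i\nu\eta}$ in the sums defining $f$ and $K$, where $\eta\in\hbar\C[[\hbar]]$. Then $f$ is periodic up to constant factors. So $Lf/f$ and $\nabla f/f$ are still elliptic, and Proposition \ref{p:key} holds with the same proof. Their choice of $\eta$ makes $\theta f$ vanish at $z=0$, so that every $S_k$ with $k\geq2$ is holomorphic there. By induction the right side of \eqref{eq:wkb} is holomorphic at $0$. Hence all $A_k$ vanish and all $B_k$ are constants.
\end{rem}

\section{Conclusion and open questions}\label{s:end}

The quantum curve of \cite{BCD} comes from two equalities: $H_1\Psi_\nu=H_2\Psi_\nu$, which removes the poles at the branch points, and $f=1+O(\hbar)$, which leaves no room for other finite poles. Two questions remain.
\begin{itemize}
\item For a hyperelliptic curve of higher genus, the constant $C$ in Lemma \ref{l:int} becomes a polynomial in $x$, and eliminating it takes more endpoints. Is there an equally short argument in that setting?
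\item Does the method apply to curves in $\C^*\times\C^*$, such as the mirror curves treated in \cite{GZ}, where $H$ is a difference operator?
\end{itemize}

\end{document}
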